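\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\na}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}

\title[Active Liquid Crystals]{A Short Proof of Global Existence for Active Liquid Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Majumdar, Wang and Zhang that the incompressible active $Q$-tensor system has global weak solutions in $\R^2$ and $\R^3$. It uses one frequency cut-off, one energy identity and one passage to the limit. In the plane, we also recover weak-strong uniqueness and the propagation of $H^{s+1}\times H^s$ regularity for $0<s<3/2$. We show that propagation fails for $s\ge2$ unless the alignment parameter vanishes.
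\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal flows like a liquid, although its rod-like constituents share a preferred direction. In the Landau-de Gennes theory \cite{dG}, this order is recorded by a symmetric traceless matrix $Q$. The material is called active when the constituents consume energy and exert stresses of their own, as bacteria and motor-driven filaments do \cite{M}. Its mechanical energy then need not decrease.

We consider the following model for an incompressible active nematic of constant concentration in $\R^d$, $d=2,3$ (see \cite{G,CMWZ}):
\begin{equation}\label{system}
\begin{cases}
\del_tQ+u\cdot\na Q+Q\Omega-\Omega Q-\lambda|Q|D=\Gamma H,\\
\del_tu+u\cdot\na u+\na P-\mu\Delta u=\na\cdot(\Sigma+\kappa Q),\\
\na\cdot u=0,
\end{cases}
\end{equation}
with
\begin{gather*}
H=\Delta Q-f(Q),\qquad
f(Q)=aQ-b\Big(Q^2-\frac{|Q|^2}{d}\mathrm I_d\Big)+c|Q|^2Q,\\
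\Sigma=-\na Q\odot\na Q+Q\Delta Q-\Delta Q\,Q-\lambda|Q|H .
\end{gather*}
Here $u$ is the velocity, $P$ the pressure, $H$ the molecular field, and $\kappa Q$ the active stress. The matrices $D$ and $\Omega$ are the symmetric and skew parts of $\na u=(\del_\beta u_\alpha)_{\alpha\beta}$. Summing over repeated indices, we write $A:B=A_{\alpha\beta}B_{\alpha\beta}$, $|A|^2=A:A$, $(\na\cdot A)_\alpha=\del_\beta A_{\alpha\beta}$, and $(\na Q\odot\na Q)_{\alpha\beta}=\del_\alpha Q:\del_\beta Q$. The constants $c,\Gamma,\mu>0$ and $a,b,\lambda,\kappa\in\R$ are arbitrary.

For passive nematics, global weak solutions were constructed by Paicu-Zarnescu \cite{PZ1,PZ2} in the whole space and by Abels-Dolzmann-Liu \cite{ADL} in bounded domains. De Anna \cite{DA} proved uniqueness and propagation of regularity in the plane when $\lambda=\kappa=0$. Recently, Zhang-Soe-Xu \cite{ZSX} constructed passive solutions in $\R^3$ that also obey Leray-Hopf type inequalities, by successive Galerkin, infinite-volume and hyperviscous limits. For the active system \eqref{system}, global existence is the main theorem of Chen-Majumdar-Wang-Zhang \cite[Theorem 3.1]{CMWZ}; see \cite{YY} for an account of later work. Theirs is the only proof of that theorem known to us. It combines a frequency cut-off with a mollification. The cut-off spoils some cancellations, so two artificial nonlinear dissipations are added to absorb the errors. The energy estimate and the compactness argument are then each carried out twice, with a regularity bootstrap in between.

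We prove the same theorem, under the same hypotheses, with the cut-off alone. The flow acts on $Q$ through an operator $B(Q)$ that is linear in the velocity, and the elastic force is $-B(Q)^*H$ up to a gradient. We truncate $H$ wherever it occurs and keep this adjoint form. The whole coupling then enters the energy balance as one term that appears twice with opposite signs, so there are no errors to absorb. Apart from the bulk term $f(Q)$, every nonlinearity is a product of a strongly and a weakly convergent factor.

The ingredients have antecedents. Projecting the molecular field, and writing the Ericksen force as $H:\na Q$, are taken from \cite[\S3]{ADL}, which builds on Lin-Liu \cite{LL} and is the work closest in method to ours. The theorem of \cite{ADL} does not cover \eqref{system}. Its proof uses eigenfunctions and regularity theory for the Laplace and Stokes operators, and a Lyapunov functional on a bounded domain; none of these is needed here. The Fourier cut-off was used for $Q$-tensors in \cite{PZ1,PZ2}, and a multiple of $|Q|^2$ is added to the energy in \cite{CMWZ}. Our observation is that these devices together make the second level of approximation unnecessary.

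We also revisit the two supplementary results of \cite{CMWZ}, which concern $d=2$. A single estimate for the difference of two solutions gives weak-strong uniqueness. Applied to a solution and its translates, the same estimate gives $H^{s+1}\times H^s$ regularity for $0<s<1$ without Littlewood-Paley theory. A short induction reaches all $s<3/2$, and all $s$ if $\lambda=0$. In \cite[Theorem 4.1]{CMWZ}, regularity is asserted for every $s>0$ and every $\lambda$. We show that this is false when $\lambda\ne0$ and $s\ge2$. We do not decide the case $\lambda\neq0$, $3/2\le s<2$.

The plan is as follows. In \S2, we introduce the truncated system and estimate its energy. In \S3, we complete the proof of the main theorem. Regularity and uniqueness in the plane, which are not used in that proof, are treated in \S4 and \S5. Appendix A collects the auxiliary lemmas.

\section{The Dissipation Inequality and A Priori Estimates}

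We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^d)$, and $L^p_TX$ for $L^p(0,T;X)$. We set $\Lambda=(1-\Delta)^{1/2}$ and $\|v\|_{H^s}=\|\Lambda^sv\|$. Constants $C$ may depend on the coefficients, the initial data and the Sobolev exponents, but not on the cut-off. To a pair $(Q,u)$ we associate
\[
U=(Q,\na Q,u),\qquad\text{so that}\quad \|U\|_{H^s}^2=\|Q\|_{H^{s+1}}^2+\|u\|_{H^s}^2 .
\]

On the space $S_0^d$ of symmetric traceless matrices, $f$ is the gradient of
\[
W(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4 .
\]
Since $c>0$ and $|\tr(Q^3)|\le|Q|^3$, we can fix $M>0$ such that
\begin{equation}\label{coercive}
W(Q)+M|Q|^2\ge\frac12|Q|^2+\frac c8|Q|^4 .
\end{equation}
Since $H^1\subset L^p$ for $2\le p\le6$, we also have
\begin{equation}\label{fbound}
\|f(Q)\|\le C\big(\|Q\|_{H^1}+\|Q\|_{H^1}^3\big).
\end{equation}

For a vector field $\psi$ whose gradient has symmetric part $D_\psi$ and skew part $\Omega_\psi$, define
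\[
S(Q)\na\psi=Q\Omega_\psi-\Omega_\psi Q-\lambda|Q|D_\psi,\qquad
B(Q)\psi=\psi\cdot\na Q+S(Q)\na\psi .
\]
The coefficients of the linear map $S(Q)$ are linear in $(Q,|Q|)$, and $B(Q)\psi$ takes values in $S_0^d$ when $\na\cdot\psi=0$. For symmetric $Z$, cyclicity of the trace gives
\begin{equation}\label{adjoint}
Z:S(Q)\na\psi=S(Q)^*Z:\na\psi,\qquad S(Q)^*Z=QZ-ZQ-\lambda|Q|Z .
\end{equation}

\begin{Lemma}\label{stress}
If $Q\in H^2(\R^d;S_0^d)$, $\psi\in H^3$ and $\na\cdot\psi=0$, then $(\Sigma,\na\psi)=(H,B(Q)\psi)$.
\end{Lemma}

\begin{proof}
As $f(Q)$ commutes with $Q$, we have $\Sigma=S(Q)^*H-\na Q\odot\na Q$. Use \eqref{adjoint} for the first term. For the second, integrate against $\psi_\alpha$ the identity
\[
H:\del_\alpha Q=\del_\beta(\del_\alpha Q:\del_\beta Q)-\del_\alpha\big(\tfrac12|\na Q|^2+W(Q)\big).\qedhere
\]
\end{proof}

Thus system \eqref{system}, tested with an $S_0^d$-valued $\va$ and a divergence-free $\psi$, reads
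\begin{equation}\label{var}
\begin{aligned}
(\del_tQ,\va)&=\Gamma(H,\va)-(B(Q)u,\va),\\
(\del_tu,\psi)&=-(H,B(Q)\psi)-(u\cdot\na u,\psi)-(\mu\na u+\kappa Q,\na\psi).
\end{aligned}
\end{equation}

Let $J_n$ be the Fourier multiplier with symbol $1_{\{|\xi|\le n\}}$. In each $H^s$, it is an orthogonal projection that tends strongly to the identity. Let
\[
X_n=\big\{(J_n\va,J_n\psi):\ \va\in L^2(\R^d;S_0^d),\ \psi\in L^2(\R^d;\R^d),\ \na\cdot\psi=0\big\}.
\]
This is a closed subspace of $L^2$, and its elements again consist of an $S_0^d$-valued field and a divergence-free field. Fix initial data
\begin{equation}\label{data}
\bar Q\in H^1(\R^d;S_0^d),\qquad \bar u\in L^2(\R^d;\R^d),\qquad \na\cdot\bar u=0 .
\end{equation}
The \emph{truncated system} asks for a $C^1$ curve $(Q_n,u_n)$ in $X_n$, starting from $(J_n\bar Q,J_n\bar u)$, that satisfies \eqref{var} for all $(\va,\psi)\in X_n$, with $H$ replaced in both equations by
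\[
H_n=J_n\big(\Delta Q_n-f(Q_n)\big)=\Delta Q_n-J_nf(Q_n).
\]

\begin{Proposition}\label{apriori}
On its interval of existence, a solution of the truncated system satisfies
\begin{equation}\label{bounds}
\|U_n(t)\|^2+\int_0^t\big(\|U_n\|_{H^1}^2+\|H_n\|^2\big)\,d\tau\le Ce^{Ct}.
\end{equation}
\end{Proposition}

\begin{proof}
Set
\[
\E=\int_{\R^d}\Big(\frac12|\na Q_n|^2+W(Q_n)+M|Q_n|^2+\frac12|u_n|^2\Big)dx .
\]
Because $J_n\del_tQ_n=\del_tQ_n$, we have $\E'=(\del_tQ_n,2MQ_n-H_n)+(\del_tu_n,u_n)$. We therefore choose $(\va,\psi)=(2MQ_n-H_n,u_n)\in X_n$ in \eqref{var}. The two terms $\pm(H_n,B(Q_n)u_n)$ cancel. By incompressibility and \eqref{adjoint},
\[
(u_n\cdot\na u_n,u_n)=0,\qquad (B(Q_n)u_n,Q_n)=-\lambda(|Q_n|Q_n,\na u_n).
\]
What remains is
\[
\E'+\Gamma\|H_n\|^2+\mu\|\na u_n\|^2
=2M\Gamma(H_n,Q_n)+\big(2M\lambda|Q_n|Q_n-\kappa Q_n,\na u_n\big).
\]
Young's inequality and \eqref{coercive} give
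\[
\E'+\frac\Gamma2\|H_n\|^2+\frac\mu2\|\na u_n\|^2\le C\big(\|Q_n\|^2+\|Q_n\|_{L^4}^4\big)\le C\E .
\]
Now $\E\ge\frac12\|U_n\|^2$, and $\E(0)\le C$ by the Sobolev embedding. Gronwall's inequality thus controls everything in \eqref{bounds} except $\na^2Q_n$. For this term, use $\|\na^2Q_n\|=\|\Delta Q_n\|\le\|H_n\|+\|f(Q_n)\|$ and \eqref{fbound}.
\end{proof}

\section{Global Weak Solutions}

\begin{Definition}\label{def}
A pair $(Q,u)$, with $Q$ valued in $S_0^d$ and $\na\cdot u=0$, is a weak solution of \eqref{system} with data \eqref{data} if:
\begin{enumerate}
\item[(i)] $Q\in L^\infty_TH^1\cap L^2_TH^2$ and $u\in L^\infty_TL^2\cap L^2_TH^1$ for every $T<\infty$;
\item[(ii)] for all $\va\in C_c^\infty([0,\infty)\times\R^d;S_0^d)$ and all divergence-free $\psi\in C_c^\infty([0,\infty)\times\R^d;\R^d)$,
\begin{align*}
\int_0^\infty\big[(Q,\del_t\va+u\cdot\na\va)+(\Gamma H-Q\Omega+\Omega Q+\lambda|Q|D,\va)\big]dt&=-(\bar Q,\va(0)),\\
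\int_0^\infty\big[(u,\del_t\psi+u\cdot\na\psi)-(\mu\na u+\Sigma+\kappa Q,\na\psi)\big]dt&=-(\bar u,\psi(0)).
\end{align*}
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{main}
Let $d=2$ or $3$. For all initial data \eqref{data}, system \eqref{system} has a global weak solution.
\end{Theorem}

The proof occupies the next three subsections.

\subsection{Approximate Solutions}
By the Riesz representation theorem, the truncated system is an ordinary differential equation in the Hilbert space $X_n$. On the range of $J_n$, the $L^2$ norm dominates every $H^k$ and $W^{k,\infty}$ norm. Since $f$ is a polynomial and $Q\mapsto|Q|$ is Lipschitz, the vector field is Lipschitz on bounded subsets of $X_n$. A solution therefore exists for as long as its $L^2$ norm stays bounded. By Proposition \ref{apriori}, it exists for all $t\ge0$.

\subsection{Compactness}
The right-hand sides of \eqref{var} are finite linear combinations of integrals
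\begin{equation}\label{shape}
\int_{\R^d}y\,z\,\zeta\,dx,
\end{equation}
where $y$ is a component of $(1,|Q|,U)$, $z$ is a component of $(U,\na u,H)$, and $\zeta$ is a component of $(\va,\psi,\na\psi)$. As $H^2\subset L^\infty$, they are bounded by
\begin{equation}\label{dual}
C(1+\|U\|)\big(\|U\|_{H^1}+\|H\|\big)\|(\va,\psi)\|_{H^3}.
\end{equation}
The same holds for the truncated system, with $U_n$ and $H_n$. The orthogonal projection of $L^2$ onto $X_n$ is a Fourier multiplier, so it does not increase the $H^3$ norm. Hence \eqref{bounds} and \eqref{dual} show that $\del_t(Q_n,u_n)$ is bounded in $L^2_TH^{-3}$, and so $\del_tU_n$ is bounded in $L^2_TH^{-4}$.

By the Aubin-Lions lemma (Lemma \ref{AL}) and a diagonal argument, there are a subsequence and a limit $U=(Q,\na Q,u)$ such that, for every $T$,
\begin{equation}\label{conv}
U_n\to U\quad\text{weakly-$*$ in }L^\infty_TL^2,\quad\text{weakly in }L^2_TH^1,\quad\text{strongly in }L^2_TL^2_{\rm loc},\quad\text{and a.e.}
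\end{equation}
The limit inherits the linear constraints on $Q$ and $u$ and satisfies Definition \ref{def}(i). The sequence $f(Q_n)$ is bounded in $L^2_TL^2$ by \eqref{fbound} and tends to $f(Q)$ almost everywhere, hence weakly. Since $J_n$ is self-adjoint and tends strongly to the identity,
\begin{equation}\label{convH}
H_n\rightharpoonup H=\Delta Q-f(Q)\qquad\text{in }L^2_TL^2 .
\end{equation}

\subsection{Convergence as $n\to\infty$}
Let $(\va,\psi)$ be as in Definition \ref{def}, supported in $\{t<T\}$. Test the truncated system with $(J_n\va,J_n\psi)$ and integrate in time. The left-hand sides become
\[
-\int_0^T(Q_n,\del_t\va)\,dt-(J_n\bar Q,\va(0))
\qquad\text{and}\qquad
-\int_0^T(u_n,\del_t\psi)\,dt-(J_n\bar u,\psi(0)),
\]
and these converge by \eqref{conv}. On the right-hand sides, \eqref{bounds} and \eqref{dual} let us remove $J_n$ from the test functions, with an error of at most $C_T\|(1-J_n)(\va,\psi)\|_{L^2_TH^3}\to0$. We are left with time integrals of terms \eqref{shape} in which $\zeta$ is fixed, bounded and compactly supported. By \eqref{conv} and \eqref{convH}, $y_n\zeta\to y\zeta$ strongly and $z_n\rightharpoonup z$ weakly in $L^2_TL^2$, so each term converges.

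Thus $(Q,u)$ satisfies the time-integrated form of \eqref{var}. By Lemma \ref{stress} and an integration by parts in the two transport terms, this is Definition \ref{def}(ii). Theorem \ref{main} is proved. \qed

\begin{Remark}\label{any}
Conversely, let $(Q,u)$ be any weak solution. By Lemma \ref{stress}, \eqref{dual} and density, $\del_t(Q,u)\in L^2_TH^{-3}$, the data are attained in $H^{-3}$, and \eqref{var} holds for a.e.\ $t$ with test functions in $H^3$. We refer to this as the case $n=\infty$, with $J_\infty$ the identity.
\end{Remark}

\section{Higher Regularity in the Plane}

From now on, $d=2$.

\begin{Theorem}\label{reg}
Let $s>0$, and assume that $s<3/2$ if $\lambda\ne0$. If the data \eqref{data} belong to $H^{s+1}\times H^s$, then the solution constructed in \S3 satisfies, for all $t\ge0$,
\begin{equation}\label{regbound}
\|U(t)\|_{H^s}^2+\int_0^t\|U\|_{H^{s+1}}^2\,d\tau\le Ce^{e^{Ct}} .
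\end{equation}
\end{Theorem}

\subsection{The Difference of Two Solutions}
For $n\le\infty$ and a given field $Q$, consider the following linear system for $(q,w)$ with values in $X_n$:
\begin{equation}\label{lin}
\begin{aligned}
(\del_tq-\Gamma\Delta q,\va)+(S(Q)\na w,\va)&=(F,\va),\\
(\del_tw-\mu\Delta w,\psi)-(\Lambda^2q,S(Q)\na\psi)&=(G,\psi),
\end{aligned}
\qquad(\va,\psi)\in X_n\cap H^3 .
\end{equation}
Put $V=(q,\na q,w)$ and $\nu=\min(\mu,\Gamma)$. If $(q,w)\in H^1(0,T;H^5)$, we may take $(\va,\psi)=(\Lambda^2q,w)$. The terms containing $S(Q)$ cancel, and Young's inequality gives
\begin{equation}\label{linest}
\frac d{dt}\|V\|^2+\nu\|V\|_{H^1}^2\le C\big(\|V\|^2+\|F\|^2+\|G\|_{H^{-1}}^2\big).
\end{equation}
If $\mathcal M$ is a scalar Fourier multiplier with a real even symbol (a mollifier when $n=\infty$), then $(\mathcal Mq,\mathcal Mw)$ solves \eqref{lin} with the forces
\begin{equation}\label{mult}
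\mathcal MF-[\mathcal M,S(Q)]\na w,\qquad
\mathcal MG-\na\cdot\big([\mathcal M,S(Q)^*]\Lambda^2q\big).
\end{equation}

A solution $(Q,u)$ of the truncated system, or a weak solution if $n=\infty$, itself solves \eqref{lin}. Writing $\tilde f=J_nf(Q)$, we find that its forces are
\begin{align*}
F_0&=-u\cdot\na Q-\Gamma\tilde f,\\
G_0&=\na\cdot\big(\kappa Q-u\otimes u-\na Q\odot\na Q+S(Q)^*(Q-\tilde f)\big)+\tilde f:\na Q .
\end{align*}

\begin{Lemma}\label{diff}
Let $(Q_i,u_i)$, $i=1,2$, be solutions with the same $n\le\infty$. Then $(q,w)=(Q_1-Q_2,u_1-u_2)$ solves \eqref{lin} with $Q=Q_1$ and
\begin{equation}\label{forces}
\|F\|^2+\|G\|_{H^{-1}}^2\le KN\|V\|\|V\|_{H^1}+KN^2\|V\|^2+C\big\||q|\,|\na U_2|\big\|^2 .
\end{equation}
Here $N=1+\|U_1\|_{H^1}+\|U_2\|_{H^1}$, and $K$ denotes a constant times a fixed power of $1+\|U_1\|+\|U_2\|$.
\end{Lemma}

\begin{proof}
Let $\delta$ denote the difference of a quantity between the two solutions. Then
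\[
F=\delta F_0-(\delta S)\na u_2,\qquad G=\delta G_0-\na\cdot\big((\delta S)^*\Lambda^2Q_2\big),\qquad |\delta S|\le C|q| .
\]
The products $(\delta S)\na u_2$ and $(\delta S)^*\Delta Q_2$ give the last term of \eqref{forces}. Every other term that does not contain $\tilde f$ is bounded in $L^2$, before the divergence is taken, by
\[
C\|V\|+C(\|U_1\|_{L^4}+\|U_2\|_{L^4})\|V\|_{L^4}.
\]
To this we apply Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\|v\|_{H^1}$. Finally, $H^1\subset L^p$ for $2\le p<\infty$, so $\|\delta\tilde f\|\le K\|V\|$ and $\|\tilde f_2\|_{L^4}\le C\|f(Q_2)\|_{H^1}\le KN$. Therefore
\begin{align*}
\|\delta(S^*\tilde f)\|&\le C\|Q_1\|_{L^\infty}\|\delta\tilde f\|+C\|q\|_{L^4}\|\tilde f_2\|_{L^4}\le KN\|V\|,\\
\|\delta(\tilde f:\na Q)\|_{L^{4/3}}&\le\|\na Q_1\|_{L^4}\|\delta\tilde f\|+\|\na q\|\|\tilde f_2\|_{L^4}\le KN\|V\| .
\end{align*}
Since $L^{4/3}\subset H^{-1}$, the lemma follows.
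\end{proof}

\subsection{Proof of Theorem \ref{reg}}
By weak lower semicontinuity and weak continuity in time, it suffices to prove \eqref{regbound} for the truncated system, uniformly in $n$. We drop the index $n$.

\smallskip
\emph{Case I: $0<s<1$.} The translate of $(Q,u)$ by $h\in\R^2$ solves the same equations. Apply \eqref{linest} and Lemma \ref{diff} to $V=\delta_hU:=U(\cdot+h)-U$. Young's inequality gives
\[
\frac d{dt}\|\delta_hU\|^2+\frac\nu2\|\na\delta_hU\|^2\le KN^2\big(\|\delta_hU\|^2+\|\delta_hQ\|_{L^\infty}^2\big),
\]
where $K$ and $N$ do not depend on $h$. Integrating against $|h|^{-2-2s}dh$ and using Lemma \ref{increments}, we obtain
\[
\frac d{dt}\|U\|_{\dot H^s}^2+\frac\nu2\|\na U\|_{\dot H^s}^2\le KN^2\|U\|_{\dot H^s}^2 .
\]
By \eqref{bounds}, $\int_0^tKN^2\,d\tau\le Ce^{Ct}$. Gronwall's inequality and \eqref{bounds} now give \eqref{regbound}.

\smallskip
\emph{Case II: $s\ge1$.} By induction, we may assume \eqref{regbound} with $s-\frac12$ in place of $s$. Let $\K$ denote any function of the form $Ce^{e^{Ct}}$; powers and time integrals of such functions obey bounds of the same form. Choose $0<\theta\le\frac12$, with $s+\theta<\frac32$ if $\lambda\neq0$. The induction hypothesis gives $\|U\|_{H^\theta}+\|Q\|_{H^{s+\theta}}\le\K$. Since $H^{s+\theta}$ is an algebra, and by Lemma \ref{modulus} if $\lambda\ne0$,
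\[
\|\tilde f\|_{H^{s+\theta}}+\|S(Q)\|_{H^{s+\theta}}\le\K .
\]
The pair $\Lambda^s(Q,u)$ solves \eqref{lin}, with forces $F,G$ obtained from $F_0,G_0$ by \eqref{mult}. We estimate the commutators by \eqref{comm}, the products $u\cdot\na Q$, $u\otimes u$ and $\na Q\odot\na Q$ by \eqref{prod}, and the other terms in the algebra $H^{s+\theta}$. The result is
\[
\|U\|_{H^s}+\|F\|+\|G\|_{H^{-1}}\le\K\big(1+\|U\|_{H^{s+1-\theta}}\big).
\]
Interpolate the last norm between $L^2$ and $H^{s+1}$. Then \eqref{linest} and Young's inequality give $\frac d{dt}\|U\|_{H^s}^2+\frac\nu2\|U\|_{H^{s+1}}^2\le\K$, and \eqref{regbound} follows. \qed

\subsection{Failure of Regularity for $s\ge2$}
Some restriction on $s$ is necessary, because $|Q|$ need not be smooth where $Q$ vanishes. This loss is not accounted for in \cite[Appendix B]{CMWZ}, where the dyadic blocks of $|Q|$ are bounded by those of $Q$.

\begin{Proposition}
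Let $\lambda\ne0$. There are initial data in $C_c^\infty(\R^2)$ such that no weak solution satisfies $U\in L^\infty_TH^2\cap L^2_TH^3$ for any $T>0$.
\end{Proposition}

\begin{proof}
Let $A=\operatorname{diag}(1,-1)$. Choose data in $C_c^\infty$ with $\bar Q=x_1A$ and $\bar u=(x_1,-x_2)$ on $[-1,1]^2$; for $\bar u$, cut off the stream function $x_1x_2$. On this square, the initial strain is $\bar D=A$. Suppose that a solution with the stated regularity exists. Then
\[
\del_tQ=\lambda|Q|D+\mathcal R,\qquad
\mathcal R=\Gamma H-u\cdot\na Q-Q\Omega+\Omega Q\in L^\infty_TH^1\cap L^2_TH^2 .
\]
Since $|Q|\in L^\infty_TW^{1,\infty}$, we have $\del_tQ\in L^\infty_TH^1$, so $\|Q(t)-\bar Q\|_{H^1}\le Ct$. Also, $u$ is bounded in $H^2$ and continuous in $H^{-3}$, so $\|D(t)-\bar D\|\to0$ as $t\to0$.

Take $\eta,\chi\in C_c^\infty(-1,1)$ with $\eta'(0)=\int\chi=1$. For $0<r<1$, set $\va_r=\eta'''(x_1/r)\chi(x_2)A$. Integration by parts in $x_1$ gives
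\begin{equation}\label{moments}
(|\bar Q|\bar D,\va_r)=4\sqrt2\,r^2,\qquad |(v,\va_r)|\le Cr^{k+1/2}\|v\|_{H^k}\quad(k=2,3).
\end{equation}
On the strip $\Pi=\{|x_1|<r\}$, the one-dimensional Sobolev inequality gives $\|v\|_{L^2(\Pi)}^2\le Cr\|v\|\|v\|_{H^1}$. Hence
\begin{align*}
\big|(|Q|D-|\bar Q|\bar D,\va_r)\big|
&\le C\|Q-\bar Q\|_{L^2(\Pi)}\|D\|_{L^2(\Pi)}+Cr^{3/2}\|D-\bar D\|_{L^2(\Pi)}\\
&\le Crt+Cr^2\|D(t)-\bar D\|^{1/2}.
\end{align*}
So there is $\theta>0$ such that $(|Q|D,\va_r)\ge r^2$ for all small $r$ and all $0\le t\le\theta r$. Test the equation with $\va_r$, integrate over $(0,\theta r)$, and use \eqref{moments}:
\[
|\lambda|\theta r^3\le|(Q(\theta r)-\bar Q,\va_r)|+\int_0^{\theta r}|(\mathcal R,\va_r)|\,dt
\le Cr^{7/2}+Cr^3\|\mathcal R\|_{L^2(0,\theta r;H^2)} .
\]
The right-hand side is $o(r^3)$ as $r\to0$, a contradiction.
\end{proof}

\section{Weak-Strong Uniqueness in the Plane}

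The next statement contains the uniqueness assertion of \cite[Theorem 5.1]{CMWZ}.

\begin{Theorem}
Let $d=2$ and $\lambda\in\R$. If the data \eqref{data} belong to $H^{s+1}\times H^s$ for some $s>0$, then the weak solution of \eqref{system} is unique.
\end{Theorem}

\begin{proof}
We may assume that $s<1$. Let $(Q_2,u_2)$ be the solution in Theorem \ref{reg}, and let $(Q_1,u_1)$ be any weak solution with the same data. In the notation of Lemma \ref{diff}, with $n=\infty$,
\begin{equation}\label{last}
\big\||q|\,|\na U_2|\big\|\le\|q\|_{L^{2/s}}\|\na U_2\|_{L^{2/(1-s)}}\le C\|U_2\|_{H^{s+1}}\|V\| .
\end{equation}
In particular, $F\in L^2_TL^2$ and $G\in L^2_TH^{-1}$.

Let $R_\ve$ be a standard mollifier in $x$ with an even kernel. By Remark \ref{any}, $R_\ve(q,w)$ lies in $H^1(0,T;H^5)$ and vanishes at $t=0$. Thus \eqref{linest} applies to it, with the forces \eqref{mult}. For a.e.\ $t$, the two commutators in \eqref{mult} tend to zero in $L^2$, because $Q_1(t)\in L^\infty$ and $\na w(t),\Lambda^2q(t)\in L^2$. By \eqref{friedrichs}, their $L^2$ norms are at most $C\|U_1\|_{L^4}\|V\|_{L^4}$, which lies in $L^2(0,T)$ by Ladyzhenskaya's inequality. Hence they tend to zero in $L^2_TL^2$, and the time-integrated form of \eqref{linest} holds for $V$ itself. With \eqref{forces}, \eqref{last} and Young's inequality, it gives
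\[
\|V(t)\|^2\le\int_0^t\big(KN^2+C\|U_2\|_{H^{s+1}}^2\big)\|V\|^2\,d\tau .
\]
The coefficient is integrable on $(0,T)$, so $V=0$ by Gronwall's inequality.
\end{proof}

\appendix
\section{Some Auxiliary Lemmas}

Only the first lemma is used for Theorem \ref{main}. It is a special case of the Aubin-Lions lemma \cite[Corollary 4]{S}.

\begin{Lemma}\label{AL}
Let $\mathcal O\subset\R^d$ be a ball and $k\ge0$ an integer. If $v_n$ is bounded in $L^2_TH^1(\mathcal O)$ and $\del_tv_n$ is bounded in $L^2_TH^{-k}(\mathcal O)$, then a subsequence converges in $L^2_TL^2(\mathcal O)$.
\end{Lemma}

The remaining lemmas are standard facts about functions on $\R^2$. We write $\|v\|_{\dot H^s}=\|(-\Delta)^{s/2}v\|$.

\begin{Lemma}\label{increments}
For $0<s<1$, there is $c_s>0$ such that, for $v\in H^2$,
\[
\int_{\R^2}\frac{\|\delta_hv\|^2}{|h|^{2+2s}}\,dh=c_s\|v\|_{\dot H^s}^2,\qquad
\int_{\R^2}\frac{\|\delta_hv\|_{L^\infty}^2}{|h|^{2+2s}}\,dh\le C\|\na v\|_{\dot H^s}^2 .
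\]
\end{Lemma}

\begin{proof}
The identity follows from Plancherel's theorem and scaling. For the inequality, let $r=|h||\xi|$ and $m=\min(r,1)$. By the Cauchy-Schwarz inequality,
\[
\|\delta_hv\|_{L^\infty}^2\le C\Big(\int m|\hat v|\,d\xi\Big)^2
\le C\int mr^{-s}\frac{d\xi}{|\xi|^2}\,\int mr^{s}|\xi|^2|\hat v|^2\,d\xi .
\]
The first integral on the right equals $\frac{2\pi}{s(1-s)}$. Since $\int mr^s|h|^{-2-2s}dh=\frac{2\pi}{s(1-s)}|\xi|^{2s}$, Fubini's theorem completes the proof.
\end{proof}

\begin{Lemma}
For $s\ge1$, $0<\theta<1$ and $\ve>0$, with $C$ independent of $\ve$,
\begin{align}
\|gz\|_{H^s}&\le C\big(\|g\|_{H^{s+1-\theta}}\|z\|_{H^\theta}+\|g\|_{H^\theta}\|z\|_{H^{s+1-\theta}}\big),\label{prod}\\
\|[\Lambda^s,g]z\|&\le C\|g\|_{H^{s+\theta}}\|z\|_{H^{s-\theta}},\label{comm}\\
\|[R_\ve,g]\del_jz\|&\le C\|\na g\|_{L^4}\|z\|_{L^4}.\label{friedrichs}
\end{align}
\end{Lemma}

\begin{proof}
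H\"older's and Sobolev's inequalities, applied to the functions with Fourier transforms $|\hat g|$ and $|\hat z|$, give $\big\||\hat g|*|\hat z|\big\|\le C\|g\|_{H^\theta}\|z\|_{H^{1-\theta}}$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, estimates \eqref{prod} and \eqref{comm} then follow from
\[
\langle\xi\rangle^s\le C\big(\langle\xi-\eta\rangle^s+\langle\eta\rangle^s\big),\qquad
|\langle\xi\rangle^s-\langle\eta\rangle^s|\le C\big(\langle\xi-\eta\rangle^s+\langle\xi-\eta\rangle\langle\eta\rangle^{s-1}\big).
\]
Estimate \eqref{friedrichs} is Friedrichs' commutator bound (cf.\ \cite{DL}). If $\rho_\ve$ is the kernel of $R_\ve$, then
\[
[R_\ve,g]\del_jz(x)=\int\del_j\rho_\ve(h)\big(g(x-h)-g(x)\big)z(x-h)\,dh-R_\ve(z\,\del_jg)(x).
\]
Now use $\|\delta_{-h}g\|_{L^4}\le|h|\|\na g\|_{L^4}$ and $\int|h||\na\rho_\ve|\,dh\le C$.
\end{proof}

\begin{Lemma}\label{modulus}
For $0<r<3/2$ and $Q\in H^r(\R^2;S_0^2)$, we have $\big\||Q|\big\|_{H^r}\le C\|Q\|_{H^r}$.
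\end{Lemma}

\begin{proof}
The same inequality for real-valued functions is a theorem of Bourdaud-Meyer \cite{BM}. Apply it under the integral in $|Q|=\frac14\int_0^{2\pi}|Q:e_\omega|\,d\omega$, where $e_\omega$ is the unit vector at angle $\omega$ in the plane $S_0^2$.
\end{proof}

\end{document}
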